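\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cm}{\mathcal{C}^\infty_M}
\newcommand{\CM}{\mathcal{C}^\infty_M[[t]]}
\newcommand{\pa}{\partial}
\newcommand{\Ch}{\operatorname{Ch}}

\begin{document}
\title{Polarized deformation quantizations\\ of Poisson manifolds}
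\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify polarized deformation quantizations of an arbitrary Poisson
manifold with a polarization of arbitrary codimension. The Jacobi identity
acquires correction terms, which can be removed for real Lagrangian
polarizations but not in general.

On symplectic manifolds of dimension $2n$, real polarizations of codimension
$k$ can always be quantized if and only if $k\le1$ or $k=n$. We also construct
integrable systems with two degrees of freedom whose Hamiltonians have no
commuting lifts in any star-product.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,\pi)$ be a Poisson manifold. By Kontsevich's theorem \cite{Ko}, classes
of star-products on $M$ correspond to formal Poisson deformations of $\pi$,
taken modulo the group $Aut(M)$ of formal automorphisms $e^{tX}$. We study what
becomes of this correspondence when a commutative subalgebra has to be preserved.

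A {\em polarization} of codimension $k$ is an integrable subbundle $\PP$ of
corank $k$ in the complexified tangent bundle $\TT$, such that the sheaf
$\OO_\PP$ of functions constant along $\PP$ is Poisson commutative.
A polarized deformation quantization (PDQ) is a star-product with a commutative
subalgebra deforming $\OO_\PP$.

Donin \cite[Thm.~10.1]{Do} classified PDQ's under three hypotheses: $\pi$ is
nondegenerate, $\PP$ is Lagrangian, and $\PP$ has no singularities. In that
case classes of PDQ's are the $Aut(M)$-orbits of pairs $(\pi_t,\PP_t)$
deforming $(\pi,\PP)$, where $\pi_t$ is a formal Poisson structure polarized by
$\PP_t$. In particular, a PDQ always exists.

We give a classification without the first two hypotheses. A PDQ is still
described by a deformation $\PP_t$ of $\PP$ and a bivector field
$\pi_t\in\Gamma(M,\PP_t\wedge\TT[[t]])$, but the equation on $\pi_t$ is now
\begin{equation}\label{MC}
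\frac12[\pi_t,\pi_t]+\frac{t^2}{4!}\,l_4(\pi_t,\dots,\pi_t)
+\frac{t^4}{6!}\,l_6(\pi_t,\dots,\pi_t)+\cdots=0
\end{equation}
for certain polydifferential operators $l_4,l_6,\dots$ The action of vector
fields is corrected in the same way. We show that Donin's description holds
without corrections when $\pi$ and $\PP$ are real and
$\pi^\sharp(\PP^\perp)=\PP$, even if $\pi$ is degenerate.

One would like to drop the corrections in all cases. This would imply that
every polarization can be quantized, which is a question of Sharygin and
Talalaev \cite{ST}. For Lagrangian polarizations with singularities, that is,
for Liouville integrable systems, the existence question was posed by Garay and
van Straten \cite{GS}. Our main result is that existence fails as soon as any
one of the three hypotheses is removed.

1) For every $2\le k\le n-1$ there is a symplectic manifold of dimension $2n$
with a real polarization of codimension $k$ that has no PDQ. For the remaining
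values of $k$ a PDQ always exists.

2) There is a constant Poisson structure on $\R^6$ with a polarization, given
by a polynomial submersion onto $\R^2$, that has no PDQ. Hence the relative
Hochschild complex of \cite{ST} is not formal.

3) There is a polynomial integrable system on $\R^4$ whose Hamiltonians have no
commuting lifts. The same holds for a generic analytic geodesic flow on a
surface with a cubic integral.

Here all star-products and all corrections to the Hamiltonians are allowed.
The examples have a common source. The classical commutation relation is a
system of hydrodynamic type, whose solutions depend on arbitrary functions.
Its quantum counterpart contains an overdetermined system that loses the
classical characteristics, so a generic classical solution cannot be lifted.

Let us compare this with earlier work. Polarized quantization was studied in
\cite{BD} and \cite{Do}, and our normal forms follow \cite{Do}. The
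classification itself is an application of homotopy transfer. Equation
\eqref{MC} is modelled on Shoikhet's equation for quantization without wheels
\cite{Sh}; see also \cite{W2}. In \cite{GS} integrable systems are quantized
provided that a certain cohomology module has no torsion. Obstruction classes
for submersions are defined in \cite{ST}, where their vanishing is left open.
Bordemann \cite{Bo} relates obstructions for Poisson maps to the Atiyah--Molino
class, and \cite{LYY} quantizes transversely holomorphic symplectic foliations
under cohomological hypotheses. The negative results closest to ours are
Willwacher's non-quantizable character \cite{W1} and the non-quantizable
connections of Corr\^ea and Noja \cite{CN}; in both the star-product is
prescribed or restricted. The quantization of Killing tensors by a fixed rule
is studied in \cite{DV}. The hydrodynamic form of the equations for polynomial
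integrals is well known, see \cite{BM}. The divisibility argument of Section~5
is related to the reflection symmetry of commuting operators found in \cite{Ta}.

Our results have the following limits. We do not extend Donin's formula for the
Fedosov class. The polynomial system in 3) contains a generic polynomial whose
degree we do not bound. Its fibers are not equidimensional, while those of the
geodesic flow are; we have no example on $\C^{2n}$ that is both polynomial and
equidimensional.

The paper is organized as follows. In Section~2 we construct the operators
$l_r$, and in Section~3 we classify PDQ's. Section~4 deals with Darboux
coordinates and Lagrangian polarizations. Section~5 contains the test for
characteristics, which is applied to 2) and 3) in Section~6 and to 1) in
Section~7. The main theorem is stated in Section~8.

\section{The Hochschild complex in presence of a distribution}

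Functions are complex valued. As in \cite{Do}, a subbundle $\PP\subset\TT$ is
{\em integrable} if locally there are complex coordinates $x_i,y_j$ with
$\PP=(dx_1,\dots,dx_k)^\perp$. A {\em deformation} $\PP_t\subset\TT[[t]]$ is
given locally in the same way by formal lifts of the $x_i$. We write
$\OO_t\subset\CM$ for the functions constant along $\PP_t$. Two formal
coordinate systems that agree modulo $t$ differ by a formal automorphism
\cite[Lemma~4.2]{Do}. A {\em formal operator} is a series $1+tD_1+\cdots$ of
differential operators with $D_j1=0$.

Every jet of a function in $\OO_\PP$ is the jet of a polynomial in $x$. So a
polydifferential operator on $\OO_\PP$ or $\OO_t$ is determined by its values on
polynomials. In particular,
\begin{quote}
$(*)$ a derivation or an algebra homomorphism defined on $\OO_\PP$ or $\OO_t$
by differential operators is determined by its values on the $x_i$.
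\end{quote}

Let $\D^j$, $j\ge1$, be the sheaf of $j$-differential operators vanishing when
an argument is constant. With $\D^j$ in degree $j-1$, the Hochschild
differential $d$ and the Gerstenhaber bracket make $\D^\bullet$ a dg Lie algebra.
Let $\iota:\wedge^\bullet\TT\to\D^\bullet$ be the Hochschild--Kostant--Rosenberg
map, normalized by $\iota(\pi)=\frac12\{\cdot,\cdot\}$. The involution
$$
(\epsilon\phi)(a_1,\dots,a_j)=(-1)^{(j-1)(j-2)/2}\phi(a_j,\dots,a_1)
$$
is an automorphism of $\D^\bullet$. It acts on $\wedge^j\TT$ by $(-1)^{j-1}$.

A cochain is {\em polarized} if it vanishes when all its arguments lie in
$\OO_t$. The polarized polyvector fields are the sections of
$\PP_t\wedge\wedge^\bullet\TT[[t]]$.

\begin{lemma}\label{contr}
There is a $\CM$-linear contraction $(\iota,\varpi,h)$ of $\D^\bullet[[t]]$ onto
$\wedge^\bullet\TT[[t]]$ that preserves polarized elements and commutes with
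$\epsilon$.
\end{lemma}

\begin{proof}
In formal coordinates adapted to $\PP_t$, the complex is obtained by extension
of scalars from the complex of cochains with constant coefficients. The latter
is graded by the number of factors $\pa/\pa y_j$, and the polarized cochains
form the part of positive grading. By the Hochschild--Kostant--Rosenberg theorem
it has a contraction onto the exterior algebra, which can be chosen homogeneous.
This gives $\varpi$ and $h$ locally.

The conditions $\varpi\iota=1$, $\varpi d=0$, $1-\iota\varpi=dh+hd$ are affine
in $(\varpi,h)$, and $d$ is $\CM$-linear. So we may glue by a partition of unity
and average over $\epsilon$. The usual side conditions are obtained by replacing
$h$ first by $(1-\iota\varpi)h(1-\iota\varpi)$ and then by $hdh$.
\end{proof}

Passing to the quotient by polarized cochains, we see that a bidifferential
Hochschild cocycle $\OO_\PP\times\OO_\PP\to\Cm$ is the sum of a coboundary and
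its skew part, which is a section of $\wedge^2(\TT/\PP)$.

Let $\mathfrak d(\PP_t)\subset\Gamma(M,\D^\bullet[[t]])$ consist of the polarized
cochains in positive degrees and, in degree $0$, of the operators that restrict
to derivations of $\OO_t$. It is a dg Lie subalgebra. Let $\mathfrak g(\PP_t)$
consist of the polarized polyvector fields in positive degrees and of the vector
fields preserving $\OO_t$ in degree $0$.

\begin{propn}\label{transfer}
There are an $L_\infty$-structure $(l_r)$ on $\mathfrak g(\PP_t)$ and an
$L_\infty$-quasi-isomorphism $\mathfrak g(\PP_t)\to\mathfrak d(\PP_t)$ with
linear part $\iota$. The $l_r$ are formal polydifferential operators, $l_2$ is
the Schouten bracket, and $l_r=0$ for odd $r$.
\end{propn}

\begin{proof}
By $(*)$, an element of degree $0$ in $\mathfrak d(\PP_t)$ is locally the sum of
a vector field preserving $\OO_t$ and a polarized operator. Hence the
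contraction restricts to a contraction of $\mathfrak d(\PP_t)$ onto
$\mathfrak g(\PP_t)$. Apply homotopy transfer \cite[\S10.3]{LV}. Thus $l_r$ is
the sum over rooted binary trees with $r$ leaves, with $\iota$ at the leaves,
brackets at the vertices, $h$ on the inner edges and $\varpi$ at the root. It
has degree $2-r$ and commutes with $\epsilon=(-1)^{\deg}$, so it vanishes for
odd $r$.
\end{proof}

Denote by $\YY(\PP_t)$ the set of solutions
$\pi_t\in\Gamma(M,\PP_t\wedge\TT[[t]])$ of \eqref{MC} with $\pi_0=\pi$. This says
that $t\pi_t$ is a Maurer--Cartan element. Let $[\YY(\PP_t)]$ be the quotient by
gauge equivalence, which is generated by the flows
\begin{equation}\label{gauge}
\frac{d\pi_t}{d\tau}=t[X,\pi_t]+\frac{t^3}{3!}\,l_4(X,\pi_t,\pi_t,\pi_t)+\cdots,
\qquad X\in\mathfrak g^0(\PP_t).
\end{equation}

\section{Deformation quantization on a polarized Poisson manifold}

Star-products $*$ are bidifferential and have unit $1$. We put
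$[f,g]=\frac1t(f*g-g*f)$ for functions $f,g$, and require
$[f,g]=\{f,g\}\bmod t$.

\begin{definition}
A PDQ on $(M,\pi,\PP)$ is a star-product together with a sheaf $\bO_t$ of
commutative subalgebras that is locally of the form $D(\OO_\PP[[t]])$ for a
formal operator $D$. An equivalence of PDQ's is a formal operator that
intertwines the products and the subalgebras.

A PDQ is {\em weakly polarized} if $\bO_t=\OO_t$ for some deformation $\PP_t$
and $a*b=ab$ for $a,b\in\OO_t$. It is a {\em polarized star-product} if moreover
$a*f=af$ for $a\in\OO_t$ and all $f$.
\end{definition}

In the setting of \cite{Do} this agrees with the definition given there, by
\cite[Cor.~7.13]{Do}.

\begin{propn}\label{normal}
Every PDQ is equivalent to a polarized star-product.
\end{propn}

\begin{proof}
Suppose that $a*b=ab\bmod t^j$ on $\bO_t$. The coefficient of $t^j$ in $a*b-ab$
depends only on $a$ and $b$ modulo $t$. It defines a global bidifferential
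operator $\nu$ on $\OO_\PP$, which is symmetric and, by associativity, a cocycle.
So $\nu(a,b)=aB(b)-B(ab)+B(a)b$ for a global $B\in\D^1$. Transporting the PDQ by
$1+t^jB$ improves $j$ to $j+1$. In the limit $*$ is the pointwise product on
$\bO_t$.

Write locally $\bO_t=D(\OO_\PP[[t]])$. After a local formal automorphism we may
assume $Dx_i=x_i$. Let $Y=\pa/\pa y_l$, and suppose $YD=0\bmod t^j$ on $\OO_\PP$.
Since $Da\cdot Db\in D(ab)+t\bO_t$, the map $a\mapsto t^{-j}YDa\bmod t$ is a
derivation. It kills the $x_i$, so it is zero by $(*)$. Therefore $D$ preserves
$\OO_\PP[[t]]$, and $\bO_t=\OO_\PP[[t]]$ in these coordinates. Thus the PDQ is
weakly polarized.

Finally, in a chart $(x,y)$ adapted to $\PP_t$ there is a formal operator
$T_\alpha$ with $T_\alpha(a(x)b(y))=a*b$. To obtain it, keep the terms of $*$
that differentiate the first factor only in $x$ and the second only in $y$.
Testing on polynomials gives $T_\alpha(af)=a*T_\alpha f$ for $a\in\OO_t$.
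For a partition of unity $\chi_\alpha$ put
$Tf=\sum_\alpha T_\alpha(f)*\chi_\alpha$. Then $T(af)=a*Tf$ and $Ta=a$, so
$T^{-1}(Tf*Tg)$ is a polarized star-product.
\end{proof}

\begin{propn}\label{class}
Classes of PDQ's are in bijection with $\bigsqcup[\YY(\PP_t)]$, where $\PP_t$
runs over representatives of the $Aut(M)$-orbits of deformations of $\PP$.
\end{propn}

\begin{proof}
Let $T$ be an equivalence between weakly polarized products with distributions
$\PP_t$ and $\PP'_t$. It is multiplicative on $\OO_t$ for the pointwise product.
Suppose that $g\in Aut(M)$ satisfies $g^{-1}T=1\bmod t^j$ on $\OO_t$. The next
coefficient is a derivation $\OO_\PP\to\Cm$, that is, a section of $\TT/\PP$.
Lifting it to a vector field, we improve $g$ by one order. In the limit $T=g$
on $\OO_t$. So the orbit of $\PP_t$ is an invariant of the PDQ.

Now fix $\PP_t$. Associative products that are pointwise on $\OO_t$ are the
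Maurer--Cartan elements of $t\,\mathfrak d(\PP_t)$. An equivalence $T$ between
two of them that preserves $\OO_t$ is an automorphism of $\OO_t$, so
$\log T\in t\,\mathfrak d^0(\PP_t)$. Conversely, every element of
$\exp(t\,\mathfrak d^0(\PP_t))$ preserves $\OO_t$.

A filtered quasi-isomorphism of complete $L_\infty$-algebras induces a bijection
on gauge classes of Maurer--Cartan elements \cite{DR}. Apply this to Proposition
\ref{transfer} with the $t$-adic filtration. The element $t\pi_t$ goes to a
product $fg+t\iota(\pi_0)(f,g)+O(t^2)$, whose Poisson bracket is $\pi_0$.
\end{proof}

\begin{propn}\label{codim1}
If $k\le1$, every star-product on $(M,\pi)$ extends to a PDQ.
\end{propn}

\begin{proof}
If $a*b=ab\bmod t^j$ on $\OO_\PP$, the next coefficient is a cocycle. It is a
coboundary because $\wedge^2(\TT/\PP)=0$, so an equivalence $1+t^jB$ removes it.
\end{proof}

\section{Darboux coordinates and Lagrangian polarizations}

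In this section $\pi$ and $\PP$ are real. Suppose that in coordinates
$(c,x,y,q,p)$ on a cube
$$
\pi=\sum\pa_{y_i}\wedge\pa_{x_i}+\sum\pa_{p_j}\wedge\pa_{q_j}.
$$
Let $*_0$ be the product
$$
f*_0g=f\exp\Bigl(t\sum\overleftarrow\pa_{y_i}\overrightarrow\pa_{x_i}
+\frac t2\sum\bigl(\overleftarrow\pa_{p_j}\overrightarrow\pa_{q_j}
-\overleftarrow\pa_{q_j}\overrightarrow\pa_{p_j}\bigr)\Bigr)g.
$$
Let $[\cdot,\cdot]$ be the bracket of a star-product, or a formal Poisson
deformation of $\pi$. Call a family of lifts of coordinates {\em canonical} if
their brackets equal the Poisson brackets of the coordinates.

\begin{lemma}\label{darboux}
a) A canonical family of lifts of some of the $x,y,q,p$ can be enlarged by a
lift of any other coordinate. The same holds for formal power series.

b) If a star-product has canonical lifts of all the coordinates, there is a
unique equivalence with $*_0$ that takes them to the coordinates.

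c) Let $\PP=(dc,dx)^\perp$, and suppose that either the $c$'s or the $q,p$'s are
absent. Then every PDQ is locally equivalent to $(*_0,\OO_\PP[[t]])$. Likewise,
every formal Poisson deformation $\pi_t$ polarized by a deformation $\PP_t$ is
locally isomorphic to $(\pi,\PP[[t]])$.
\end{lemma}

\begin{proof}
a) Let $u_i$ be the given lifts. Modulo $t$ the operators $[u_i,\cdot]$ are, up
to sign, distinct coordinate vector fields $\pa_i$. If a lift $f$ of the new
coordinate has the required brackets up to errors $t^je_i$, the Jacobi identity
gives $\pa_ie_l=\pa_le_i\bmod t$. By the Poincar\'e lemma we can correct $f$ in
order $t^j$.

b) Suppose that the products and the lifts agree modulo $t^j$. An equivalence
$1+t^jB$ makes the products differ by $t^j\iota(\beta)$ modulo $t^{j+1}$, where
$\beta$ is a bivector field. Adding a vector field to $B$, we make the lifts
agree modulo $t^{j+1}$. Comparing their commutators gives $\beta=0$.
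Uniqueness holds because the leading term of an automorphism is a derivation.

c) We may assume that the PDQ is weakly polarized. Choose lifts
$\hat x\in\OO_t$ and use a) to find $\hat y,\hat q,\hat p$, and then each
$\hat c$. If the $q,p$'s are absent, the centralizer of the $\hat x$'s contains
$\OO_t$ and reduces modulo $t$ to $\OO_\PP$, so it equals $\OO_t$. Hence the
$\hat c$'s lie in $\OO_t$ and commute. Now apply b). By $(*)$, the resulting
equivalence takes $\OO_t$ to $\OO_\PP[[t]]$. The classical case is the same.
\end{proof}

Call $\PP$ {\em Lagrangian} if $\pi^\sharp(\PP^\perp)=\PP$. The next proof uses
the extension of Lie algebras considered in \cite[\S8]{Do}.

\begin{propn}\label{lagr}
If $\PP$ is Lagrangian, classes of PDQ's are in bijection with $Aut(M)$-orbits
of pairs $(\pi_t,\PP_t)$, where $\pi_t$ is a formal Poisson deformation of $\pi$
polarized by a deformation $\PP_t$ of $\PP$.
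\end{propn}

\begin{proof}
Choose locally $x_i\in\OO_\PP$ whose Hamiltonian fields form a basis of $\PP$.
The Carath\'eodory--Jacobi--Lie theorem \cite{LMV} completes them to coordinates
$(c,x,y)$ with $\{y_i,x_j\}=\delta_{ij}$, $\{y_i,y_j\}=0$, and $c$ commuting with
$x,y$. Then $c\in\OO_\PP$, so $\pi$ and $\PP$ are as in Lemma \ref{darboux}~c).
Each such chart $z_\alpha$ carries a classical model $(\pi,\OO_\PP[[t]])$ and a
quantum model $(*_0,\OO_\PP[[t]])$.

In either case, an isomorphism from the model of $z_\beta$ to the model of
$z_\alpha$ that is the identity modulo $t$ amounts to a canonical lift
$(\hat c,\hat x,\hat y)$ of $z_\beta$ in the latter model, with
$\hat c,\hat x\in\OO_\PP[[t]]$. Put
$$
F_\alpha=\OO_\PP[[t]]+\sum_i\OO_\PP[[t]]\,y_{\alpha i}.
$$
By the Jacobi identity, $\pa\hat y_j/\pa y_{\alpha i}=[\hat y_j,x_{\alpha i}]$
commutes with $\hat x$, so it lies in $\OO_\PP[[t]]$. Hence $\hat y_j\in F_\alpha$.
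The classical and quantum brackets agree on $F_\alpha$. Therefore the two models
have the same canonical lifts.

By $(*)$ and the identity $a*_0f=af$ for $a\in\OO_\PP[[t]]$, the two isomorphisms
given by one lift agree on $F_\beta$. So this matching of isomorphisms respects
composition. It identifies classical and quantum \v Cech cocycles, together with
their equivalences.

By Lemma \ref{darboux}~c), every object of either kind is given by such a
cocycle. Conversely, the sheaf glued from a cocycle can be identified with $\CM$
order by order, since the sheaves $\TT$ and $\D^1$ are fine.
\end{proof}

\section{Characteristic varieties}

Let $L$ be a field of characteristic zero with commuting derivations
$\pa_1,\pa_2$. The space of K\"ahler differentials $\Omega_{L/\Q}$, with universal
derivation $\delta$, is a module over the ring $L[\pa_1,\pa_2]$, and
$\pa_i\delta=\delta\pa_i$; see \cite{Jo}. Elements of $L$ are algebraically
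independent over $\Q$ if and only if their differentials are linearly independent.

For a finite family $u=(u_j)$ in $L$, let $\Ch(u)\subset L^2$ be the
characteristic variety of the submodule generated by the $\delta u_j$. It is the
support of the graded module of any good filtration. It does not depend on the
filtration, and it can only decrease on passing to a submodule
\cite[App.~D]{HTT}. Extending $L$ does not change whether a given point belongs
to $\Ch(u)$.

Give $u_j$ an integer weight $w_j$, and give $\pa_1^a\pa_2^bu_j$ the order
$w_j+a+b$. Consider a differential polynomial equation over $\Q$ satisfied by
$u$. Its {\em symbol} at $\xi\in L^2$ is obtained by linearizing, keeping the
variations of highest order, and replacing $\pa_1^a\pa_2^b\delta u_j$ by
$\xi_1^a\xi_2^b\dot u_j$. It is a linear equation on the unknowns $\dot u_j$.

\begin{lemma}\label{char}
a) Let $u$ satisfy $\pa_1u=A(u)\pa_2u$ with $A$ rational over $\Q$, and let all
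the $\pa_2^bu_j$ be algebraically independent over $\Q$. Then
$\Ch(u)=\{\det(\xi_1-A\xi_2)=0\}$.

b) Let $\xi\in\Ch(u)$, and let $u'\supset u$ be a finite family satisfying some
differential equations. For any choice of weights, their symbols at $\xi$ have a
nonzero common solution.
\end{lemma}

\begin{proof}
a) The $\pa_2^b\delta u_j$ form a basis of the module. So the graded module of
the order filtration is free over $L[\xi_2]$ on the classes of the $\delta u_j$,
and $\xi_1$ acts on these by $A\xi_2$.

b) Order defines a good filtration on the module of $u'$. Its graded module is
generated by the classes of the $\delta u'_j$, and the symbols are relations
among them. If the symbols had no nonzero solution, its fiber at $\xi$ would
vanish. This contradicts $\Ch(u)\subset\Ch(u')$.
\end{proof}

On $L[p_1,p_2]$ we have the bracket
$\{f,g\}=\sum(f_{p_i}\pa_ig-g_{p_i}\pa_if)$ and the Moyal product with $t=1$.
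A {\em constant} is an element of $L$ killed by $\pa_1$ and $\pa_2$.

\begin{propn}\label{test}
Let $H=\lambda Q(p)$, where $\lambda\in L^\times$ and $Q$ is a nondegenerate
quadratic form over $\Q$. Let $K$ be a cubic form over $L$. Let $\xi$ lie in the
characteristic variety of the coefficients of $H$ and $K$. Assume that
$Q(\xi)K(\xi)\ne0$ and that $\ell=\xi\cdot\pa_pH$ divides $\xi\cdot\pa_pK$.

a) If $V\in L$, $W$ is a linear form, and $\{H+V,K+W\}$ is a constant, then
$W(\xi)=0$.

b) There are no $\tilde H,\tilde K\in L[p]$ with leading forms $H,K$ whose Moyal
commutator is a constant.
\end{propn}

\begin{proof}
The line $\ell=0$ is spanned by a vector $\zeta$ with $Q(\zeta)\neq0$. In both
parts we count the constant $\gamma$ among the unknowns, with weight $0$. The
equations $\pa_i\gamma=0$ give $\dot\gamma=0$. We write $\dot H,\dot K$ for the
variations of the two full polynomials.

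a) Take all weights equal to $0$. The symbol is
$$
\ell\,\dot K=(\xi\cdot\pa_pK+W(\xi))\,\dot H,\qquad \dot H=\dot\lambda Q+\dot V.
$$
If $W(\xi)\ne0$, then $\dot H$ vanishes on the line $\ell=0$. Hence $\dot H=0$,
and then $\dot K=0$. This contradicts Lemma \ref{char}~b).

b) Say $\zeta_1\ne0$. Conjugation by $e^\phi$ preserves leading forms and adds
$\pm\sum H_{p_i}\pa_i\phi$ to the linear part of $\tilde H$. We use it to remove
the coefficient of $p_2$. The equation for $\phi$ prescribes one derivative in a
fixed rational direction. It is solved in the extension of $L$ in which $\phi$
and its derivatives in a transversal direction are new indeterminates. So we may
assume $\tilde H=H+\alpha p_1+V$.

Give the coefficients of degree $e$ in $\tilde H$ and $\tilde K$ the weights
$2-e$ and $3-e$. In the coefficient of degree $e$ of the commutator, each term is
a product of two factors whose orders add up to $5-e$. A variation of highest
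order therefore occurs only next to an underived coefficient of $H$ or $K$.
So the symbol is
$$
\bigl(H(p+\xi/2)-H(p-\xi/2)\bigr)\dot K=\bigl(K(p+\xi/2)-K(p-\xi/2)\bigr)\dot H,
$$
that is,
$$
\ell\,\dot K=\bigl(\xi\cdot\pa_pK+\tfrac14K(\xi)\bigr)\dot H,
\qquad \dot H=\dot\lambda Q+\dot\alpha p_1+\dot V.
$$
Again $\dot H$ vanishes on $\ell=0$. Since $Q(\zeta)\zeta_1\neq0$, we get
$\dot H=0$ and $\dot K=0$, a contradiction.
\end{proof}

\section{Integrable systems without commuting lifts}

\subsection{Reduction to differential operators}

Let $H=\lambda Q(p)\neq0$ and $K$ be a quadratic and a cubic form as above, with
coefficients in $\C[[q_1,q_2]]$, such that $\{H,K\}=0$. Put
$R=\C[[c_1,c_2,q_1,q_2]]$, where the $c_i$ are Casimirs. Call the pair $(H,K)$
{\em obstructed} if the following two conditions hold.

(A) If $V\in R$, $W$ is a linear form over $R$, and $\{H+V,K+W\}\in\C[[c]]$, then
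$W=0$ and $V\in\C[[c]]$.

(B) No elements of $R[p]$ with leading forms $H,K$ have Moyal commutator (with
$t=1$) in $\C[[c]]$.

\begin{propn}\label{reduce}
If $(H,K)$ is obstructed, then $c_1+H$ and $c_2+K$ have no commuting lifts in any
star-product on $\C[[c,q,p]]$.
\end{propn}

\begin{proof}
By Lemma \ref{darboux}~a), choose canonical lifts of $q,p$ and lifts of $c_1,c_2$
commuting with them. The ordered monomials in these lifts form a topological
basis. Hence the algebra is $\BB[[q,p]]$, with the Moyal product over the
centralizer $\BB$ of $q,p$. Here $\BB$ is a deformation of $\C[[c]]$ with
$[\BB,\BB]\subset t\BB$. We identify it with $\C[[c,t]]$ as a module.

Suppose there are commuting lifts. Write them as $C_i+F_i$, where $C_i\in\BB$ and
$F_i$ vanishes at $q=p=0$. Put $\gamma=-[C_1,C_2]=\sum_{j\ge1}t^j\gamma_j$. Then
\begin{equation}\label{comm}
[F_1,F_2]+[C_1,F_2]+[F_1,C_2]=\gamma .
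\end{equation}
The $C_i$ generate $\BB$ topologically. So if $t^j$ divides $\gamma$, then
$[\BB,\BB]\subset t^j\BB$. In that case the second and third terms of
\eqref{comm} are divisible by $t^{j+1}$, because $H$ and $K$ have coefficients
in $\C$.

Write $F_1=H+tg_1+O(t^2)$ and $F_2=K+tg_2+O(t^2)$. In order $t$ we get
$\{H,g_2\}+\{g_1,K\}=\gamma_1$. Let $V=g_1|_{p=0}$, and let $W$ be the part of
$g_2$ linear in $p$. The terms of degrees $0,1,2$ in $p$ give
$$
\gamma_1=0,\qquad g_2|_{p=0}=0,\qquad \{H,W\}+\{V,K\}=0.
$$
For the second equality we used that $g_2|_{p=0}$ commutes with $H$ and vanishes
at $q=0$. The term $t^2p^0$ of \eqref{comm} now gives $\{V,W\}=\gamma_2$. By (A),
$V=W=\gamma_2=0$.

Give $p$ and $t$ weight $1$. Both $F_i$ have weight at least $2$, so the second
and third terms of \eqref{comm} have weight at least $5$. The part of $F_2$ of
weight $2$ is $t^2e$ with $e\in R$. The term $t^2p$ of \eqref{comm} gives
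$\{H,e\}=0$, so $e=0$. Let $\tilde H$ be the part of $F_1$ of weight $2$, and
$\tilde K$ the part of $F_2$ of weight $3$. In weight $4$, equation \eqref{comm}
says that their Moyal bracket over the commutative ring $\C[[c]]$ is
$\gamma_4t^4$. Putting $t=1$ contradicts (B).
\end{proof}

Below, $L$ is an algebraic closure of the fraction field of $R$, and
$\pa_i=\pa/\pa q_i$.

\subsection{Geodesic flows}

Let $|p|^2=p_1^2+p_2^2$ and
$$
H=\lambda|p|^2,\qquad K=p_1^3+|p|^2(ap_1+bp_2).
$$
After division by $|p|^2$, the equation $\{H,K\}=0$ is a system of three
quasilinear equations for $\lambda,a,b$. Its symbol is
$$
2\lambda(\xi\cdot p)(\dot ap_1+\dot bp_2)=\dot\lambda\;\xi\cdot\pa_pK .
$$
It is degenerate exactly when $\xi\cdot p$ divides $\xi\cdot\pa_pK$, that is, when
$$
\chi(\xi):=3\xi_1\xi_2^2+|\xi|^2(a\xi_1+b\xi_2)=0 .
$$
Since $\chi(1,0)=a$, the Cauchy--Kovalevskaya theorem gives a solution near
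$q=0$ for any real analytic data on $q_1=0$ with $\lambda(0)>0$, $a(0)\ne0$.

\begin{propn}\label{geod}
If the Taylor coefficients of the data are algebraically independent over $\Q$,
then $(H,K)$ is obstructed.
\end{propn}

\begin{proof}
By Lemma \ref{char}~a), $\Ch(\lambda,a,b)=\{\chi=0\}$. The discriminant of $\chi$
is a polynomial in $a,b$ that does not vanish at $(1,0)$. So $\chi$ has three
distinct root lines in $L^2$.

Let $\xi\ne0$ be a root. Since $a,b$ are algebraically independent, $\xi$ is not
proportional to a vector with algebraic entries. Hence $|\xi|^2\neq0$ and
$K(\xi)=\xi_1(\xi_1^2-3\xi_2^2)\ne0$, and Proposition \ref{test} applies. Part b)
gives (B). Part a), used for two independent roots, gives $W=0$ in (A). Then
$K_{p_1}\pa_1V+K_{p_2}\pa_2V=0$. The coefficients of $p_1p_2$ and $p_2^2$ in
$K_{p_1},K_{p_2}$ have determinant $6b^2-2a^2\neq0$, so $\pa_1V=\pa_2V=0$.
\end{proof}

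The forms $H$ and $K$ have no common zero $p\ne0$. So all complex fibers of the
map $(H,K)$ have dimension $2$.

\subsection{A polynomial system}

Let $\rho$ be a real polynomial. On the plane with coordinates $m,\sigma$
consider the commuting vector fields
$$
\pa_2=\sigma\pa_m+\rho(m)\sigma^3\pa_\sigma,\qquad \pa_1=m\pa_2+\sigma^2\pa_\sigma.
$$
Let $p_1,p_2$ be their symbols, which are polynomials on $T^*\R^2$, and put
\begin{equation}\label{poly}
H=m^2p_1p_2,\qquad K=p_1(p_1-3mp_2)^2 .
\end{equation}
We have $\pa_2m=\sigma$ and $\pa_1m=m\pa_2m$. For $\xi=(m,1)$,
\begin{equation}\label{div}
\xi\cdot\pa_pH=m^2(p_1+mp_2),\qquad
\xi\cdot\pa_pK=-3m(p_1+mp_2)(p_1-3mp_2).
\end{equation}
It follows that
$\{H,K\}=\sigma\bigl((\xi\cdot\pa_pH)K_m-(\xi\cdot\pa_pK)H_m\bigr)=0$.
The functions $H,K$ are independent on a dense open set. Near $m=0$, $\sigma=1$
take coordinates $q_1,q_2$ centered at that point with $\pa_i=\pa/\pa q_i$.

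\begin{propn}\label{polyprop}
For every sufficiently large $N$, the pair \eqref{poly} is obstructed for all
$\rho$ in a nonempty Zariski open set of polynomials of degree at most $N$.
\end{propn}

\begin{proof}
Consider first any differential field of characteristic zero with an element
$m$ such that $\pa_1m=m\pa_2m$ and the $\pa_2^jm$ are algebraically independent
over $\Q$. By Lemma \ref{char}~a), $\xi=(m,1)\in\Ch(m)$. Since $-6m$ is a
coefficient of $K$, $K(\xi)=4m^3$, and \eqref{div} holds, both conclusions of
Proposition \ref{test} are true.

These conclusions are first order statements about a differential field with a
marked element. By the compactness theorem they follow from $\pa_1m=m\pa_2m$ and
finitely many inequations. So they follow from a single inequation
$\Delta(m,\pa_2m,\dots,\pa_2^rm)\ne0$, where $\Delta$ is a nonzero integer
polynomial.

In our case $\pa_2^{j+2}m$ equals $\sigma^{j+3}\rho^{(j)}(m)$ plus terms involving
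lower derivatives of $\rho$. For $N\ge r$ these values can be prescribed at any
point with $\sigma\neq0$. Thus $\Delta$ is a nonzero function of $m,\sigma$ for
$\rho$ in a nonempty Zariski open set, and then it is nonzero in $L$.
For such $\rho$ we have (B), and in (A) we have $W=\beta(p_1-mp_2)$ with
$\beta\in R$.

Let subscripts on $\beta$ and $V$ denote $\pa_1,\pa_2$. The equation
$\{H,W\}+\{V,K\}=0$ reads
\begin{multline*}
m^2\bigl((p_1-mp_2)(\beta_2p_1+\beta_1p_2)-\beta\sigma p_2(p_1+mp_2)\bigr)\\
=3(p_1-3mp_2)\bigl(V_1(p_1-mp_2)-2mV_2p_1\bigr).
\end{multline*}
Substituting $p=(m,1)$, $(0,1)$, $(3m,1)$ gives
$$
6V_2=-\beta\sigma,\qquad 9V_1=-m(\beta_1+\beta\sigma),\qquad
\beta_1+3m\beta_2=2\beta\sigma .
$$
Hence
$\{V,W\}=-\beta(V_1-mV_2)=\frac1{18}m\beta(2\beta_1-\beta\sigma)$. This element
lies in $\C[[c]]$ and vanishes at $q=0$, so it is zero.

If $\beta\ne0$, then $2\beta_1=\beta\sigma$, and so $2m\beta_2=\beta\sigma$. Write
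$\beta=m^j\beta'$ with $\beta'$ not divisible by $m$. Since $\pa_2m=\sigma$ is a
unit, we get $2j=1$, which is impossible. Thus $\beta=0$ and $V_1=V_2=0$.
\end{proof}

\section{Polarizations of intermediate codimension}

We first find two commuting Poisson derivations that cannot be quantized. Then
we realize them as the holonomy of a polarization. The example rests on the
difference between the Hopf and the Korteweg--de Vries equations.

\subsection{Two commuting derivations}

A prime denotes $\pa/\pa q$ in this subsection. Let $v(s,q)$ be a real analytic
solution of $v_s+3vv'=0$ near the origin, such that the Taylor coefficients of
$v(0,q)$ are algebraically independent over $\Q$. On $\C[[x,s,q,p]]$, with
$\{p,q\}=1$ and $x,s$ Casimirs, the derivations
$$
d_1=\{p^2+xv,\cdot\},\qquad d_2=x\pa_s+\{2p^3+3xvp,\cdot\}
$$
commute. Let $Z=\C[[x,s,q,p,t]]$ with the Moyal product in $q,p$.

\begin{propn}\label{kdv}
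The $d_i$ do not lift to commuting continuous $\C[[t]]$-linear derivations of $Z$.
\end{propn}

\begin{proof}
Suppose that $D_1,D_2$ are such lifts. They restrict to commuting vector fields
$X_1,X_2$ on the center $\C[[x,s,t]]$. By the Poincar\'e lemma,
$D_i=X_i+[F_i,\cdot]$, where $F_1=p^2+xv$ and $F_2=2p^3+3xvp$ modulo $t$. We may
add central multiples of $t$ to the $F_i$.

Taking $X_2s$ as a new coordinate $x$, we obtain
$$
X_2=x\pa_s+\alpha\pa_x,\qquad X_1=\beta\pa_s+(X_2\beta)\pa_x,\qquad
\alpha,\beta\in t\C[[x,s,t]].
$$
Conjugation by $\exp(t^j[B,\cdot])$ changes $F_1$ in order $t^j$ by
$xv'B_p-2pB'$. Every series has this form up to a series independent of $p$, as
one sees by induction on the power of $x$. So we may assume $F_1=p^2+V$ with $V$
independent of $p$. Put $G=F_2$. The relation $[D_1,D_2]=0$ says that
\begin{equation}\label{E}
X_1G-X_2V+2pG'-V'G_p-\frac{t^2}{24}V'''G_{ppp}+O(t^4V)
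\quad\mbox{is central.}
\end{equation}

We expand in $t,x,p$ and apply Lemma \ref{char} in the fraction field of
$\C[[s,q]]$, at the point $\xi=(\xi_s,\xi_q)=(-3v,1)$ of $\Ch(v)$. The letters
$a_i,b,\gamma_i$ denote series in $s$ alone. They get weight $0$, and their
variations vanish in the symbol because $\xi_q=1$.

{\em Step 1.} Displaying only the monomials we need, write
$$
V=xv+tu+\cdots,\quad G=2p^3+3xvp+t(g_0+g_1p)+\cdots,\quad
\alpha=ta_0+t^2a_1+txa_2+\cdots.
$$
The coefficient of $t$ in \eqref{E} is $-a_0v$, so $a_0=0$. The coefficients of
$tp$ and $tp^2$ give $g_0'=0$ and $g_1'=3u'$. Adding central terms, we assume
$g_0=0$ and $g_1=3u$. The coefficients of $t^2$ and $tx$ then give
$$
3uu'+a_1v=\gamma_1,\qquad u_s+3(uv)'+a_2v=\gamma_2 .
$$
With all weights $0$, the symbols at $\xi$ are $3u\dot u=0$ and $3u\dot v=0$.
By Lemma \ref{char}~b), $u=0$. Hence also $a_1=a_2=0$.

{\em Step 2.} Give $t,p$ degree $1$ and $x$ degree $2$. Then
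$$
V=xv+t^2w+\cdots,\qquad \beta=tb+\cdots,\qquad
\alpha=t^3a_3+t^4a_4+t^2xa_5+\cdots,
$$
$$
G=t^2e+2p^3+3xvp+tG_1p^2+t^2G_2p+txG_3+t^3G_4+\cdots,
$$
where the dots are terms of higher degree. The coefficient of $t^2p$ in
\eqref{E} gives $e'=0$, so we may assume $e=0$. The coefficient of $t^3$ then
gives $a_3=0$. The leading part of $X_1$ is $t(b\pa_s+b_sx\pa_x)$. In degree $4$,
the coefficients of $tp^3$, $t^2p^2$, $txp$, $t^3p$, $t^2x$, $t^4$ give
\begin{gather*}
G_1'=0,\qquad 2G_2'+b\,\pa_sG_1-6w'=0,\\
2G_3'+3(bv)_s-2G_1v'=0,\qquad 2G_4'+b\,\pa_sG_2-2G_1w'=0,\\
(bG_3)_s-w_s-3vw'-a_5v-G_2v'-\tfrac12v'''=\gamma_3,\\
b\,\pa_sG_4-a_4v-G_2w'-\tfrac12w'''=\gamma_4 .
\end{gather*}
Give $v,w,G_1,G_2,G_3,G_4$ the weights $0,2,1,2,1,3$. The six equations have
orders $2,3,2,4,3,5$. Their symbols at $\xi$ are
$$
\dot G_1=0,\quad \dot G_2=3\dot w,\quad \dot G_3=0,\quad \dot G_4=0,\quad
\dot v=0,\quad \dot w=0 .
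$$
This contradicts Lemma \ref{char}~b).
\end{proof}

\subsection{Realization as holonomy}

\begin{propn}\label{range}
For $2\le k\le n-1$ there is a symplectic manifold of dimension $2n$ with a real
polarization of codimension $k$ that has no PDQ.
\end{propn}

\begin{proof}
{\em The manifold.} Take $\R^6$ with Darboux coordinates
$\{y,x\}=\{\eta,s\}=\{p,q\}=1$ and with $\PP=(dx,ds)^\perp$. Near the origin put
$$
I_1=x+p^2+xv,\qquad I_2=s+x\eta+2p^3+3xvp .
$$
These functions commute, and their flows preserve $\PP$. At the origin
$dI_1=(1+v(0))dx$ and $dI_2=ds$. Complete $I_1,I_2$ to Darboux coordinates with
$\{I_i,\cdot\}=\pa/\pa\theta_i$. In these coordinates $\PP$ does not depend on
$\theta$. So it extends to $\R^2_\theta\times B$, where $B$ is a small ball in
$\R^4$.

The plane $\R^2\times0$ is a leaf of the foliation $\KK=\pi^\sharp(\PP^\perp)$.
Near the origin, the functions constant along $\KK$ are the functions of
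$x,s,q,p$, and $\{I_i,\cdot\}$ acts on them as $d_i$. So translation by $\theta$
acts on their Taylor series, continued along the leaf, as
$\exp(\theta_1d_1+\theta_2d_2)$. Both $d_i$ raise the degree used in Step 2, so
they are nilpotent on every finite jet space.

Multiply by $\R^{2(n-k-1)}$ with Darboux coordinates $\bar q,\bar p$, and by
$k-2$ half-planes with Darboux coordinates $\bar x_j$, $\bar y_j>0$, where
$3\le j\le k$. Polarize the product by $x,s,\bar x$. Let $M$ be the quotient by
the free and proper action of $\Z^k$ with the following generators:
$$
(\theta_1,\bar q,\bar p)\mapsto(\theta_1+1,2\bar q,\bar p/2),\qquad
\theta_2\mapsto\theta_2+1,\qquad
(\bar x_j,\bar y_j)\mapsto(2\bar x_j,\bar y_j/2).
$$
It has dimension $2n$ and a polarization of codimension $k$. The points over
$0\in B$ with $\bar x=\bar q=\bar p=0$ form a leaf $T$ of $\KK$, which is a
$k$-torus. The holonomy of each generator is the product of its scaling and of
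$\exp d_1$, $\exp d_2$ or $1$, respectively; these factors commute.

{\em Quantum holonomy.} Suppose that $M$ has a PDQ, and let $\mathcal Z$ be the
centralizer sheaf of $\bO_t$. In the local model of Lemma \ref{darboux}~c),
$\mathcal Z$ consists of the formal functions constant along $\KK$. So the Taylor
series of its sections form a local system of algebras on $T$. The fiber is the
Moyal algebra
$$
\hat Z=\C[[x,s,\bar x,q,p,\bar q,\bar p,t]].
$$
We obtain commuting automorphisms $\Phi_1,\dots,\Phi_k$ of $\hat Z$ that lift the
classical holonomy.

Take their Jordan decompositions $\Phi_j=S_jU_j$ on the finite dimensional
quotients of $\hat Z$ by the powers of the maximal ideal. The $S_j$ and $U_j$ are
commuting $\C[[t]]$-linear automorphisms, and the $S_j$ lift the scalings.
The derivations $D_i=\log U_i$, $i=1,2$, lift the $d_i$. They commute with each
other and with the $S_j$.

We may choose the generators of $\hat Z$ to be joint eigenvectors of the $S_j$.
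For the central generators, take eigencomponents. For the others, apply Lemma
\ref{darboux}~a) and replace each new lift by its eigencomponent, which does not
change the canonical brackets. The algebra $\hat Z^S$ of invariants then consists
of the series in $x,s,q,p,t$ and the monomials $\bar q^I*\bar p^J$ with $|I|=|J|$.

Let $\mathcal J\subset\hat Z^S$ be the closed span of the products $f*g$, where
$g$ has the eigenvalues of some $\bar p^J$ with $|J|>0$, and $f$ has the inverse
eigenvalues. Every such $g$ lies in the left ideal generated by the $\bar p$'s.
So $\mathcal J$ is the ideal spanned by the ordered monomials with $|J|>0$, and
$\hat Z^S/\mathcal J=Z$. The $D_i$ preserve all eigenspaces, hence also
$\hat Z^S$ and $\mathcal J$. They induce commuting lifts of the $d_i$ to $Z$,
contrary to Proposition \ref{kdv}.
\end{proof}

\section{The main theorem and corollaries}

\begin{thm}\label{main}
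Let $(M,\pi)$ be a Poisson manifold with a polarization $\PP$ of codimension $k$.

a) Classes of PDQ's on $(M,\pi,\PP)$ are in bijection with the disjoint union,
over the $Aut(M)$-orbits of deformations $\PP_t$ of $\PP$, of the sets
$[\YY(\PP_t)]$ of solutions of \eqref{MC} modulo \eqref{gauge}.

b) Every PDQ is equivalent to a polarized star-product.

c) If $\pi$ and $\PP$ are real and $\pi^\sharp(\PP^\perp)=\PP$, classes of PDQ's
are also in bijection with the $Aut(M)$-orbits of pairs $(\pi_t,\PP_t)$, where
$\pi_t$ is a formal Poisson deformation of $\pi$ polarized by $\PP_t$.

d) Let $0\le k\le n$. Every symplectic manifold of dimension $2n$ with a real
polarization of codimension $k$ has a PDQ if and only if $k\le1$ or $k=n$.

e) There are a constant Poisson structure on $\R^6$ and a polynomial submersion
$\R^6\to\R^2$ with Poisson commuting components that have no commuting lifts in
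any star-product, even on the formal neighborhood of a certain point.
In particular, the corresponding polarization has no PDQ.
\end{thm}

\begin{proof}
Parts a), b), c) are Propositions \ref{class}, \ref{normal}, \ref{lagr}.
In d), existence for $k\le1$ follows from \cite{Ko} and Proposition \ref{codim1},
and for $k=n$ from c). The other cases are covered by Proposition \ref{range}.
For e), take the map $(c_1+H,c_2+K)$ on $\R^2\times T^*\R^2$, with $H,K$ as in
\eqref{poly}, and apply Propositions \ref{polyprop} and \ref{reduce}.
\end{proof}

In the examples of d) and e) all the sets $\YY(\PP_t)$ are empty, although
$[\pi,\pi]=0$. So no choice of contractions removes the higher terms of
\eqref{MC}.

\begin{cor}
For the submersion in e), the dg Lie algebra of Hochschild cochains that vanish
on functions from the base is not formal.
\end{cor}

\begin{proof}
Its cohomology consists of the polarized polyvector fields, with the Schouten
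bracket. If it were formal, the Maurer--Cartan element $t\pi$ would give a
star-product that is pointwise on $\OO_\PP$.
\end{proof}

\begin{cor}
Let $n\ge2$. There is a polynomial Liouville integrable system on $\R^{2n}$ whose
Hamiltonians have no commuting lifts in any star-product, even on the formal
neighborhood of a certain point. There is also a real analytic germ of an
integrable system with this property whose complex fibers all have dimension $n$.
For $n=2$ the latter is a Riemannian geodesic flow with a cubic integral.
\end{cor}

\begin{proof}
Let $n=2$, and take $(H,K)$ from Proposition \ref{polyprop} or \ref{geod}. If
$F_1,F_2$ were commuting lifts, we could adjoin central variables $c_1,c_2$, and
$c_i+F_i$ would contradict Proposition \ref{reduce}.

For $n>2$, multiply by $T^*\R^{n-2}$ and add the Hamiltonians $x_3,\dots,x_n$.
Given commuting lifts, use Lemma \ref{darboux} to make the lifts of the $x_j$
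into coordinates for $*_0$. The lifts of $H$ and $K$ are then independent of the
conjugate momenta. Putting $x_j=0$ brings us back to $n=2$.
\end{proof}

\end{document}
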